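\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{Hanner's inequality for sums of $N$ operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hanner's inequality holds for any number of operators in the Schatten class $\Sch_p$, for every real $p\geq200$. For $N$ operators it suffices that $p\geq 2N+2$. The inequality fails for three $2\times2$ matrices when $1\le p<3$, $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

Let $\Sch_p$ be the Schatten class, with norm $\|A\|_p=(\Tr|A|^p)^{1/p}$. The triangle inequality gives
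\begin{equation}\label{tri}
\Big\|\sum_{j=1}^N \pm A_j\Big\|_p^p\leq \Big(\sum_{j=1}^N\|A_j\|_p\Big)^p\leq N^{p-1}\sum_{j=1}^N\|A_j\|_p^p
\end{equation}
for each choice of signs. One way to improve \eqref{tri} is to use the overlaps of the summands, as Carlen, Frank and Lieb \cite{CFL} did for functions. Another uses nothing but the norms, and exploits the fact that \eqref{tri} cannot be nearly an equality for all signs at once. For two summands and $p\geq2$, the exact form of this fact is Hanner's inequality,
\begin{equation}\label{hanner}
\|A+B\|_p^p+\|A-B\|_p^p\leq\big(\|A\|_p+\|B\|_p\big)^p+\big|\|A\|_p-\|B\|_p\big|^p ,
\end{equation}
which reverses for $1\leq p\leq 2$.

Hanner \cite{Ha} proved \eqref{hanner} for two functions. Schechtman \cite{S} extended it to $N$ functions for $p\geq3$. Ball, Carlen and Lieb \cite{BCL} extended it to two operators for $p\geq4$ and $p\leq 4/3$, and Hein\"avaara \cite{H} did so for all $p$. We make both extensions at once. Throughout, $\e_1,\dots,\e_N$ are independent uniform random signs.

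\begin{theorem}[Main Theorem]\label{main}
Let $N\geq2$ and $\min\{2N+2,200\}\leq p<\infty$. For all $A_1,\dots,A_N\in\Sch_p$,
\begin{equation}\label{mainin}
\boxed{\ \E\Big\|\sum_{j=1}^N\e_jA_j\Big\|_p^p\ \leq\ \E\Big|\sum_{j=1}^N\e_j\|A_j\|_p\Big|^p .\ }
\end{equation}
\end{theorem}

There is equality when the $A_j$ are real multiples of one operator. Thus \eqref{mainin} gives the exact maximum of the left side for every choice of the $N$ norms. For $p\geq200$ there is no restriction on $N$.

For even integers $p$, \eqref{mainin} follows by expanding the trace and applying H\"older's inequality. Other exponents are the real issue, and some restriction on them is necessary. In Section~\ref{sharp} we show that for $N\geq3$ the inequality fails when $2<p<3$, and that its reverse fails when $1\le p<2$. We also show that for multiples of partial isometries it holds for all $p\geq3$. We expect the same for general operators, but we have not proved it: for $N\geq 3$, the non-even exponents with $3\leq p<\min\{2N+2,200\}$ remain open.

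We prove the theorem in a linear form. Given $a_1,\dots,a_N>0$, put
\[
S=\sum_j\e_ja_j,\qquad w_j=a_j\,\E\big[\e_jS|S|^{p-2}\big] .
\]
Then $w_j>0$ and $\sum_jw_j=\E|S|^p$. For $p$ as in Theorem~\ref{main} we shall show that
\begin{equation}\label{lin}
\E\Big\|\sum_j\e_ja_jB_j\Big\|_p^p\leq\sum_jw_j\|B_j\|_p^p\qquad\text{for all }B_j\in\Sch_p .
\end{equation}
After zero summands are discarded, the choice $a_j=\|A_j\|_p$, $B_j=A_j/a_j$ gives \eqref{mainin}. The choice $a_j=1$ gives the sharp replacement for the factor $N^{p-1}$ in \eqref{tri}.

\begin{corollary}[Averaged Triangle Inequality]
For $N$ and $p$ as in Theorem~\ref{main},
\[
\E\Big\|\sum_j\e_jA_j\Big\|_p^p\leq\frac{\E|\e_1+\dots+\e_N|^p}{N}\sum_j\|A_j\|_p^p .
\]
\end{corollary}

Inequality \eqref{lin} says that a certain linear map from $\ell_p^N(w;\Sch_r)$ to $L^p(\Sch_r)$ is a contraction when $r=p$. The same is then true for $r=2$, because Hilbert space is isometric to a column of $\Sch_p$, and hence for $2\leq r\leq p$ by complex interpolation. Inserting random $B_j$ and integrating, we obtain the following.

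\begin{corollary}[Symmetric Random Operators]\label{sym}
Let $N$ and $p$ be as in Theorem~\ref{main}, and let $2\leq r\leq p$. Let $X_1,\dots,X_N\in L^p(\Sch_r)$ have a joint law that is invariant under all changes of sign. Then
\[
\E\Big\|\sum_jX_j\Big\|_r^p\leq\E\Big|\sum_j\e_j\big(\E\|X_j\|_r^p\big)^{1/p}\Big|^p .
\]
\end{corollary}

\section{Proof of Theorem~\ref{main}}

By approximation it suffices to prove \eqref{lin} for square matrices of a fixed size. By homogeneity we may assume that $\sum_ja_j^2=1$. We first reduce \eqref{lin} to an inequality that is only quadratic in its non-unitary variables.

\begin{proposition}\label{quad}
Let $p$ be as in Theorem~\ref{main}. For each $j$, let $U_j$ be a Hermitian unitary matrix and $z_j$ a Hermitian matrix commuting with $U_j$. Put $Y=\sum_j\e_ja_jU_j$ and $T=\sum_j\e_ja_jU_jz_j$. Then
\[
\E\Tr|Y|^{p-2}T^2\leq\sum_jw_j\Tr z_j^2 .
\]
\end{proposition}

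\begin{proof}[Proof of \eqref{lin}, assuming Proposition~\ref{quad}]
Let $\Lambda$ be the maximal ratio of the left side of \eqref{lin} to the right side, attained at $(B_j)\neq0$. We must show that $\Lambda\leq1$. For any matrices $C_j$, the $C^2$ function
\begin{equation}\label{var}
s\mapsto\Lambda\sum_jw_j\|B_j+sC_j\|_p^p-\E\Big\|\sum_j\e_ja_j(B_j+sC_j)\Big\|_p^p
\end{equation}
has a minimum at $s=0$.

Write $B_j=W_j|B_j|$ with $W_j$ unitary. Let $\widehat B=\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$, so that $\Tr|\widehat B|^p=2\|B\|_p^p$. The matrices $U_j=\widehat W_j$ and $x_j=|\widehat B_j|$ commute, and $\widehat B_j=U_jx_j$. Put $q=p-2>1$ and, for a real function $\phi$,
\[
X=\sum_j\e_ja_jU_jx_j,\qquad Y=\sum_j\e_ja_jU_j,\qquad T_\phi=\sum_j\e_ja_jU_j\phi(x_j).
\]
The first derivative of \eqref{var} with $C_j=W_j$ gives
\begin{equation}\label{EL}
\E\Tr X|X|^qY=\Lambda\sum_jw_j\Tr x_j^{p-1}.
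\end{equation}

Let $\lambda_\mu$ be the eigenvalues of $X$, and write a Hermitian $H$ in an eigenbasis of $X$. The standard formula for the second derivative of a trace function gives
\begin{equation}\label{hess}
\frac1p\,\frac{d^2}{ds^2}\Tr|X+sH|^p\Big|_{s=0}
=\sum_{\mu,\nu}\frac{\lambda_\mu|\lambda_\mu|^q-\lambda_\nu|\lambda_\nu|^q}{\lambda_\mu-\lambda_\nu}|H_{\mu\nu}|^2\geq\Tr|X|^qH^2 ,
\end{equation}
where the quotient is a derivative if $\lambda_\mu=\lambda_\nu$. The inequality holds because
\[
\frac{x|x|^q-y|y|^q}{x-y}-\frac{|x|^q+|y|^q}2=\frac{(x^2-y^2)(|x|^q-|y|^q)}{2(x-y)^2}\geq0 .
\]
Now take $C_j=iW_j\phi(|B_j|)$. Then $|B_j+sC_j|^2=|B_j|^2+s^2\phi(|B_j|)^2$, and $H=\sum_j\e_ja_j\widehat C_j$ satisfies $H^2=T_\phi^2$. Since the second derivative of \eqref{var} is non-negative, \eqref{hess} yields
\begin{equation}\label{second}
\E\Tr|X|^qT_\phi^2\leq\Lambda\sum_jw_j\Tr x_j^q\phi(x_j)^2 .
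\end{equation}

We combine \eqref{second} with Proposition~\ref{quad} through parallel sums $\alpha:\beta=\alpha\beta/(\alpha+\beta)$, where $\alpha,\beta\geq0$ and $0:0=0$. They satisfy
\[
(\alpha:\beta)|u+v|^2\leq\alpha|u|^2+\beta|v|^2,\qquad
\alpha^{1-1/q}\beta^{1/q}=\int_0^\infty(\alpha:s\beta)\,d\rho(s),
\]
with $d\rho(s)=\pi^{-1}\sin(\pi/q)\,s^{-1-1/q}ds$. Let $y_\nu$ be the eigenvalues of $Y$. Now take matrix entries with respect to an eigenbasis of $X$ on the left and one of $Y$ on the right. For $s>0$ let
\[
\phi(x)=\frac{sx}{s+\Lambda x^q},\qquad\chi(x)=x-\phi(x).
\]
Then $X=T_\phi+T_\chi$. By \eqref{second}, and by Proposition~\ref{quad} with $z_j=\chi(x_j)$,
\begin{align*}
\E\sum_{\mu,\nu}\big(|\lambda_\mu|^q:s|y_\nu|^q\big)|X_{\mu\nu}|^2
&\leq\E\Tr|X|^qT_\phi^2+s\,\E\Tr|Y|^qT_\chi^2\\
&\leq\sum_jw_j\Tr\big(\Lambda x_j^q\phi(x_j)^2+s\chi(x_j)^2\big)\\
&=\sum_jw_j\Tr x_j^2\,(\Lambda x_j^q:s).
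\end{align*}
Integrating with respect to $\rho$, we find
\[
\E\Tr X|X|^qY\leq\E\sum_{\mu,\nu}|\lambda_\mu|^{q-1}|y_\nu|\,|X_{\mu\nu}|^2\leq\Lambda^{1-1/q}\sum_jw_j\Tr x_j^{p-1}.
\]
Comparison with \eqref{EL} gives $\Lambda\leq1$.
\end{proof}

To prove the proposition, we bound its left side by a variational principle. The result is the desired right side, minus a gain that measures non-commutativity, plus an error. The error comes only from Walsh coefficients of high degree, and it is exponentially small in $p$ relative to the gain.

\begin{proof}[Proof of Proposition~\ref{quad}]
In this proof $\|\cdot\|$ is the Hilbert--Schmidt norm and $\langle A,B\rangle=\operatorname{Re}\Tr A^*B$. By continuity we may assume that $p=2k+2\theta$, with $k$ an integer and $0<\theta<1$. Then $k\geq N+1$ or $k\geq100$. Since
\[
|y|^{p-2}=\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{y^{2k}}{t+y^2}\,t^{\theta-1}dt,
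\]
it suffices to fix $t>0$, put $h(y)=y^{2k}/(t+y^2)$, and prove
\begin{equation}\label{fixedt}
\E\langle T,h(Y)T\rangle\leq\sum_ja_j\E[\e_jSh(S)]\,\|z_j\|^2 .
\end{equation}

\medskip\noindent\emph{Step 1. Walsh coefficients.}
For $J\subset\{1,\dots,N\}$ write $a_J=\prod_{j\in J}a_j$ and $\e_J=\prod_{j\in J}\e_j$. Define
\[
g(x)=\frac{tx^k}{t+x^2},\qquad\gamma(J)=\E\,\e_Jg(S),\qquad P_r(J)=\E\,\e_JS^r\geq0 .
\]
Both $\gamma(J)$ and $P_k(J)$ vanish unless $|J|\equiv k\pmod 2$. From now on $J$ and $J'$ denote sets of this parity. We claim that
\begin{align}
\gamma(J)&\geq0&&\text{if }|J|\leq k-2,\label{pos}\\
\sum_{J\supset I}\gamma(J)^2&\leq\frac{t}{1+t}\,k!^2\,a_I^2&&\text{if }|I|=k-2.\label{tail}
\end{align}

Let $S_I$ be obtained from $S$ by replacing the signs $\e_j$, $j\in I$, with independent variables $u_j$ that are uniform on $[-1,1]$. Taking a difference in each of these signs gives
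\begin{equation}\label{diff}
\sum_{J\supset I}\gamma(J)\e_{J\setminus I}=a_I\,\E_u\,g^{(|I|)}(S_I).
\end{equation}
Moreover,
\[
g^{(k-2)}(x)=t\int_0^\infty e^{-u}u^{k-2}\big(1-\cos(ux/\sqrt t)\big)\,du\geq0,
\]
since both sides are real analytic and have the same Taylor series at $0$. As $g$ vanishes to order $k$ at $0$, the derivatives $g^{(k-4)},g^{(k-6)},\dots$ are non-negative too. Taking expectations in \eqref{diff} proves \eqref{pos}.

The bound $1-\cos y\leq\min\{y^2/2,|y|\}$ and the estimates $\E S_I^2\leq1$, $\E S_I^4\leq3$ give
\[
\E\,g^{(k-2)}(S_I)^2\leq\min\big\{\tfrac34k!^2,\ t\,(k-1)!^2\big\}\leq\frac t{1+t}\,k!^2 .
\]
Now \eqref{tail} follows from \eqref{diff} and Parseval's identity.

\medskip\noindent\emph{Step 2. A trial function.}
For a word $\beta=\beta_1\cdots\beta_r$ in the letters $1,\dots,N$, put
\[
a_\beta=a_{\beta_1}\cdots a_{\beta_r},\qquad U_\beta=U_{\beta_1}\cdots U_{\beta_r},\qquad v_\beta=U_\beta z_{\beta_r}.
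\]
Let $\odd(\beta)$ be the set of letters that occur in $\beta$ an odd number of times. To each $J$ attach a random word $\beta_J$, independently for different $J$, as follows. If $|J|\leq k$, it equals a given word $\beta$ of length $k$ with $\odd(\beta)=J$ with probability $a_\beta/P_k(J)$. If $|J|>k$, it lists $J$ in increasing order. Put $V_J=\E\,v_{\beta_J}$. Then
\[
\xi:=Y^{k-1}T=\sum_JP_k(J)\e_JV_J .
\]
Our trial function is $\psi=\sum_J\gamma(J)\e_JV_J$. The parallel sum inequality, in an eigenbasis of $Y$, gives
\begin{equation}\label{trial}
\E\langle T,h(Y)T\rangle=\E\Big\langle\xi,\frac{Y^2}{t+Y^2}\,\xi\Big\rangle\leq Q:=\E\|\xi-\psi\|^2+\frac1t\,\E\|Y\psi\|^2 .
\end{equation}

In sums over $J$ and $l\neq l'$, write $J'=J\triangle\{l,l'\}$. Put
\begin{equation}\label{kappa}
\kappa(J)=\big(P_k(J)-\gamma(J)\big)^2+\frac{\gamma(J)^2}t\geq\frac{P_k(J)^2}{1+t}.
\end{equation}
By Parseval's identity,
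\[
Q=\sum_J\kappa(J)\|V_J\|^2+\frac1t\sum_J\sum_{l\neq l'}a_la_{l'}\gamma(J)\gamma(J')\langle U_lV_J,U_{l'}V_{J'}\rangle .
\]
We use $\|V_J\|^2=\E\|v_{\beta_J}\|^2-\E\|v_{\beta_J}-V_J\|^2$ in the first sum, and $2\langle v,v'\rangle=\|v\|^2+\|v'\|^2-\|v-v'\|^2$ in the second. Each $\|v_\beta\|$ is one of the numbers $\|z_j\|$, so
\[
Q=\sum_j\eta_j\|z_j\|^2-G-R,
\]
where the numbers $\eta_j$ do not depend on the matrices, and
\begin{align*}
G&=\sum_J\kappa(J)\,\E\|v_{\beta_J}-V_J\|^2,\\
R&=\frac1{2t}\sum_J\sum_{l\neq l'}a_la_{l'}\gamma(J)\gamma(J')\,\E\|v_{l\beta_J}-v_{l'\beta_{J'}}\|^2 .
\end{align*}

To identify $\eta_j$, take $1\times1$ matrices with $U_j=1$ and $z_j\in\mathbb R$. At $z_1=\dots=z_N=1$ we have $\psi=g(S)$, and \eqref{trial} is an equality. Its two sides therefore have the same gradient at this point, where $G$ and $R$ vanish to second order. Hence $\eta_j=a_j\E[\e_jSh(S)]$, and \eqref{fixedt} will follow from
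\begin{equation}\label{goal}
G+R\geq0 .
\end{equation}
If $k\geq N+1$, every $J$ has at most $k-2$ elements. Then $R\geq0$ by \eqref{pos}, and we are done. Assume from now on that $k\geq100$, and put
\[
n=k-4,\qquad e_r=\sum_{|I|=r}a_I^2 .
\]
Note that $e_{r+1}\leq e_r$.

\medskip\noindent\emph{Step 3. The gain.}
Define
\[
z=\sum_ja_j^2z_j,\qquad\sigma_j=\|z_j-z\|,\qquad b_{ij}=\|U_iU_jz_j-U_jU_iz_i\|,
\]
\[
D=\sum_ja_j^2\sigma_j^2+\sum_{i<j}a_i^2a_j^2b_{ij}^2 .
\]
By \eqref{kappa}, with the sum taken over all words of length $k$,
\[
(1+t)G\geq\sum_{\beta}a_\beta P_k(\odd(\beta))\,\|v_\beta-V_{\odd(\beta)}\|^2 .
\]
Fix a word $\omega$ of length $k-2$, and let $K=\odd(\omega)$. We have $P_k(K)\geq P_{k-2}(K)$ and $v_{\omega jj}=U_\omega z_j$. So the words $\omega jj$ together contribute at least $a_\omega P_{k-2}(K)\sum_ja_j^2\sigma_j^2$.

For $i<j$ we have $P_k(K\triangle\{i,j\})\geq2a_ia_jP_{k-2}(K)$ and $\|v_{\omega ij}-v_{\omega ji}\|=b_{ij}$. So the words $\omega ij$ and $\omega ji$ together contribute at least $a_\omega P_{k-2}(K)a_i^2a_j^2b_{ij}^2$. Finally,
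\[
\sum_\omega a_\omega P_{k-2}(\odd(\omega))=\E S^{2k-4}\geq\E S^{2n}\geq\frac{(2n)!}{2^n}\,e_n ,
\]
where the last step keeps only the monomials in which each letter occurs twice or not at all. Therefore
\begin{equation}\label{gain}
G\geq\frac{(2n)!}{2^n}\,\frac{e_nD}{1+t}.
\end{equation}

\medskip\noindent\emph{Step 4. The cost of reordering a word.}
Let $c_{ij}=b_{ij}+6\sigma_i+6\sigma_j$, and for a set $M$ of letters let $\Omega(M)=\sum_{i<j,\ i,j\in M}c_{ij}^2$. By the Schwarz inequality,
\begin{equation}\label{73}
\sum_{i<j}a_i^2a_j^2c_{ij}^2\leq73D .
\end{equation}
Let $\alpha,\beta$ be non-empty words which together use the set $M$ of letters, $|M|\geq2$. Suppose that each letter occurs twice in total, except for at most one letter, which occurs four times. We claim that
\begin{equation}\label{word}
\|v_\alpha-v_\beta\|^2\leq8|M|^2\,\Omega(M).
\end{equation}

Since $z_j$ commutes with $U_j$, we have $\|[U_j,z]\|\leq2\sigma_j$. Also $\|[U_i,U_j]z\|\leq b_{ij}+\sigma_i+\sigma_j$. For a word $\omega$ and $j\neq i$,
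\[
[U_i,U_\omega U_j]z=[U_i,U_\omega]zU_j+[U_i,U_\omega][U_j,z]+U_\omega[U_i,U_j]z .
\]
The norm is invariant under multiplication by unitaries on either side. By induction on the length of $\omega$, if $i$ does not occur in $\omega$, then
\[
\|[U_i,U_\omega]z\|\leq\sum_{j\text{ in }\omega}(b_{ij}+5\sigma_i+5\sigma_j),
\]
with letters counted according to multiplicity.

Let $\zeta$ be the reverse of $\alpha$ followed by $\beta$, so that $\|U_\alpha z-U_\beta z\|=\|U_\zeta z-z\|$. Write $\zeta=\zeta'i\omega i$, where $i$ does not occur in $\omega$. Deleting these two copies of $i$ changes $U_\zeta z$ by $\|[U_i,U_\omega]z\|$ in norm. Repeat until the word is empty. If $i$ and $j$ occur $2n_i$ and $2n_j$ times, the pair $\{i,j\}$ is charged at most $2n_in_j\leq4$ times in this process. Replacing $z$ by the factors $z_j$ that end $v_\alpha$ and $v_\beta$ costs at most $2\max_{j\in M}\sigma_j$. Thus
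\[
\|v_\alpha-v_\beta\|\leq4\sum_{i<j,\ i,j\in M}c_{ij},
\]
and the Schwarz inequality gives \eqref{word}.

\medskip\noindent\emph{Step 5. The error.}
By \eqref{pos}, a term of $R$ can be negative only if $\max\{|J|,|J'|\}\geq k$. Consider such a term, and let $M=J\cup J'=J\cup\{l,l'\}$.

If both sets have at least $k$ elements, the words $l\beta_J$ and $l'\beta_{J'}$ together use each letter of $M$ exactly twice. Otherwise exactly one of the sets has $k-2$ elements, and its word contains two additional copies of some letter $j$. There are either $k!/2$ or $k!/6$ such words for each $j$, so this letter equals $j$ with probability at most $3a_j^2$. Let $L_1,L_2,L_3$ be independent random letters with $\mathbb P(L_r=j)=a_j^2$. In both cases \eqref{word} gives
\begin{equation}\label{one}
\E\|v_{l\beta_J}-v_{l'\beta_{J'}}\|^2\leq24(|M|+1)^2\,\E\,\Omega(M\cup\{L_3\}).
\end{equation}

Let $m_J(l)=k^{-1/2}$ for $l\in J$ and $m_J(l)=k^{1/2}a_l^2$ for $l\notin J$. Each of $l,l'$ lies in exactly one of $J,J'$, so
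\[
2a_la_{l'}|\gamma(J)\gamma(J')|\leq m_J(l)m_J(l')\gamma(J)^2+m_{J'}(l)m_{J'}(l')\gamma(J')^2 .
\]
Put $\overline\Omega(J)=\E\,\Omega(J\cup\{L_1,L_2,L_3\})$. Since $\Omega$ is monotone, for $|J|\geq k-2$ we have
\[
\sum_{l,l'}m_J(l)m_J(l')\,\E\,\Omega(J\cup\{l,l',L_3\})\leq\frac{(k+|J|)^2}{k}\,\overline\Omega(J)\leq\frac{4(|J|+3)^2}k\,\overline\Omega(J).
\]
The right side of \eqref{one} is symmetric in $J$ and $J'$, and $|M|+1\leq|J|+3$. Consequently
\begin{equation}\label{Rbound}
-R\leq\frac{48}{kt}\sum_{|J|\geq k-2}(|J|+3)^4\gamma(J)^2\,\overline\Omega(J).
\end{equation}

Let $F$ be a set of at most two letters. A set $J\supset F$ with $|J|=k-2+r$ contains at least
\[
\binom{n+r}{r}=\prod_{i=1}^n\Big(1+\frac ri\Big)\geq\Big(\frac{|J|+3}{k+1}\Big)^4
\]
sets $I\supset F$ with $|I|=k-2$. Summing \eqref{tail} over all $I\supset F$ of this size, we obtain
\[
\sum_{J\supset F,\ |J|\geq k-2}(|J|+3)^4\gamma(J)^2\leq\frac{t}{1+t}\,(k+1)^4k!^2\,e_n\,a_F^2 .
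\]
On the other hand, a union bound gives
\[
\overline\Omega(J)\leq\sum_{i<j}c_{ij}^2\big(1_{i,j\in J}+3a_i^21_{j\in J}+3a_j^21_{i\in J}+6a_i^2a_j^2\big).
\]
We insert these two estimates and \eqref{73} into \eqref{Rbound}. Since $48\cdot13\cdot73<5\cdot10^4$,
\begin{equation}\label{loss}
-R\leq5\cdot10^4\,\frac{(k+1)^4k!^2}{k}\,\frac{e_nD}{1+t}.
\end{equation}

\medskip\noindent\emph{Step 6. Comparison.}
The matrices, the $a_j$, $N$ and $t$ enter \eqref{gain} and \eqref{loss} only through the common factor $e_nD/(1+t)$. We have $k!\leq k^4n!$ and $\binom{2n}n\geq4^n/(2\sqrt n)$. Hence \eqref{goal} holds as soon as
\[
10^5(k+1)^4k^{15/2}\leq2^{k-4}.
\]
At $k=100$ the left side is less than $1.1\cdot10^{28}$ and the right side exceeds $7.9\cdot10^{28}$. When $k\geq100$ increases by one, the left side grows by a factor of at most $1.01^{12}<2$. This proves the proposition, and with it Theorem~\ref{main}.
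\end{proof}

\section{Sharpness of the range of exponents}\label{sharp}

For $N=2$, Hanner's inequality holds in $\Sch_p$ for every $p\geq1$. A third summand changes this.

\begin{theorem}\label{fail}
Let $N\geq3$. For $2<p<3$, inequality \eqref{mainin} is false, and for $1\leq p<2$ its reverse is false, even for multiples of $2\times2$ unitary matrices.
\end{theorem}

\begin{proof}
Let $A_1=cI$, $A_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $A_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and let all other $A_j$ vanish. The matrices $A_2\pm A_3$ have eigenvalues $\pm\sqrt2$. The right side of \eqref{mainin} minus the left side is therefore
\[
\tfrac12|c+2|^p+|c|^p+\tfrac12|c-2|^p-|c+\sqrt2|^p-|c-\sqrt2|^p .
\]
For $c=3$ this equals
\[
\sum_{m\geq2}\binom p{2m}3^{p-2m}\big(4^m-2^{m+1}\big).
\]
Every term is negative if $2<p<3$, and positive if $1<p<2$. For $p=1$ and $c=3/2$ the difference is $1/2$.
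\end{proof}

No example of this kind exists when $p\geq3$.

\begin{theorem}\label{partial}
Let $p\geq3$ and let $N$ be arbitrary. Then \eqref{mainin} holds whenever each $A_j$ is a scalar multiple of a partial isometry of finite rank.
\end{theorem}

\begin{proof}
We use the fourth-order trace inequality of Kumar and Meka \cite{KM}. It states that if $f\in C^2(\mathbb R)$ has a convex second derivative, and $A=\sum_\mu\alpha_\mu P_\mu$ and $B=\sum_\nu\beta_\nu Q_\nu$ are spectral decompositions of Hermitian matrices, then
\[
\Tr f(A+B)\leq\sum_{\mu,\nu}f(\alpha_\mu+\beta_\nu)\Tr P_\mu Q_\nu .
\]

Passing to $\widehat A_j$, we may assume that $A_j$ is Hermitian and $A_j^2=a_j^2\Pi_j$, where $\Pi_j$ is a projection of rank $r_j$. Order the terms so that $r_1\geq\dots\geq r_N$. Put
\[
S_j=\sum_{i\leq j}\e_ia_i,\qquad X_j=\sum_{i>j}\e_iA_i,\qquad f_j(x)=\E|x+S_j|^p-\E|S_j|^p .
\]
Each $f_j$ is even and $f_j''$ is convex. Hence $h_j(x)=\E f_{j-1}(x+\e_ja_j)-f_{j-1}(x)$ is even and convex, so $h_j\geq h_j(0)$. Also $f_j=f_{j-1}+h_j-h_j(0)$. The trace inequality, averaged over $\e_j$, gives
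\begin{align*}
\E\Tr f_{j-1}(X_{j-1})&\leq\E\Tr f_{j-1}(X_j)+\E\Tr\Pi_jh_j(X_j)\\
&\leq\E\Tr f_j(X_j)+r_jh_j(0).
\end{align*}
Summing over $j$, we get
\[
\E\|X_0\|_p^p\leq\sum_jr_j\big(\E|S_j|^p-\E|S_{j-1}|^p\big)=\E\Big\|\sum_j\e_ja_j1_{[0,r_j]}\Big\|_{L^p(\mathbb R)}^p .
\]
The function $a_j1_{[0,r_j]}$ has $L^p$ norm $\|A_j\|_p$. Schechtman's theorem \cite{S}, which is \eqref{mainin} for real functions in $L^p$ with $p\geq3$, completes the proof.
\end{proof}

\section{Related results}

Refinements of \eqref{tri} in terms of overlaps were proposed by Carbery \cite{C}. They were obtained for two functions in \cite{CFIL,IM}, for $N$ functions in \cite{CFL,CDIMW}, and for operators in \cite{CIMW}. Those bounds concern a single sum and need information about pairs of summands, so they complement \eqref{mainin}.

The closest predecessors of Theorem~\ref{main} are the theorems of Schechtman \cite{S} and of Ball, Carlen and Lieb \cite{BCL}. Schechtman's proof, like its complex analogue by Jenkins and Tkocz \cite{JT}, applies Jensen's inequality pointwise. His motivation was the study of unconditional sequences in $L^p$. Theorem~\ref{main} gives the corresponding statement for operators: if $p\geq200$ and $(A_j)$ is a normalized $1$-unconditional sequence in $\Sch_p$, then $\|\sum_jt_jA_j\|_p^p\leq\E|\sum_jt_j\e_j|^p$ for all real $t_j$.

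The use of H\"older's inequality at even exponents goes back to Tomczak-Jaegermann \cite{T}. Hein\"avaara \cite{H} proved \eqref{hanner} for all $p$ by showing that every two-dimensional real subspace of $\Sch_p$ is isometric to a subspace of $L^p$. Kumar and Meka \cite{KM} gave a short proof for $p\geq3$ from the trace inequality quoted above. Both proofs replace a pair of matrices by a pair of functions. The proof of Theorem~\ref{main} constructs no such commutative model. It does borrow one standard device: forming a geometric mean of two quadratic forms from parallel sums is due to Pusz and Woronowicz \cite{PW} and Kubo and Ando \cite{KA}.

\end{document}
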